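# Optimal Information-Theoretic Uncertainty Relations for Quantum-Mechanical Histories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how small the Shannon information of an $n$-time quantum-mechanical history can be. Halliwell estimated the minimum to be $\ln(V_H/V_S)$ for narrow samplings and zero for wide ones, where $V_H$ is a volume of history space and $V_S$ is the volume sampled. We first treat approximate projections of arbitrary shape and width, and prove a lower bound that exceeds both estimates. For linear systems it is attained, for every $n$ and every choice of widths. We then treat exact projections onto narrow bins, and determine the minimum for linear systems up to an error that vanishes with the bin size. It exceeds $\ln(V_H/V_S)$ by a boundary constant plus $2(1-\gamma)$ for each intermediate time, where $\gamma$ is Euler's constant. No sum of two-time bounds reaches this value. Both lower bounds extend, with explicit corrections, to a class of anharmonic potentials.

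## I. Introduction

A history records the outcomes $\alpha_1,\dots,\alpha_n$ of samplings made at times $t_1<\dots<t_n$. Given an initial state $\rho$ and Heisenberg-picture projections $P^j_{\alpha_j}$, its probability is

$$p(\underline\alpha)={\rm Tr}\,(C_{\underline\alpha}\,\rho\, C_{\underline\alpha}^\dagger),\qquad C_{\underline\alpha}=P^n_{\alpha_n}\cdots P^1_{\alpha_1}.\tag{1.1}$$

Halliwell [1] proposed to express the uncertainty principle for histories as a lower bound on the information

$$I=-\sum_{\underline\alpha}p(\underline\alpha)\ln p(\underline\alpha).\tag{1.2}$$

For bins of small widths $\sigma_j$ he obtained the estimate

$$I_{\min}\approx\ln\frac{V_H}{V_S},\qquad V_H=\prod_{j=1}^{n-1}|\Delta_j|^{-2},\qquad V_S=\prod_{j=1}^{n-1}\sigma_j\sigma_{j+1},\tag{1.3}$$

where $|\Delta_j|$ is the maximum modulus of the propagator from $t_j$ to $t_{j+1}$. For wide bins he found $I_{\min}\approx0$. Meister [2] gave non-asymptotic versions for linear systems, and left the exact bound for $n$ projections as an open problem. Both authors bound $I$ through the largest single probability. We shall work with the information itself, and this leads to optimal constants.

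Section II collects the information theory we need. Section III defines the samplings and reviews the known uncertainty relations.

In Section IV we consider approximate projections. We prove that

$$I\ \ge\ F(r_1,\dots,r_{n-1})\ >\ \sum_{j=1}^{n-1}{\rm arsinh}\,\frac{r_j}{2},\qquad r_j=\frac{v_j}{\sigma_j\sigma_{j+1}},\tag{1.4}$$

with $F$ given in (4.9). One may take $v_j=|\Delta_j|^{-2}$ for any bounded propagator, and $v_j=\frac e2|\Delta_j|^{-2}$ for a linear system. Since ${\rm arsinh}(r/2)>\max(0,\ln r)$, this improves on both of Halliwell's regimes. For linear systems, $F$ is the exact minimum over all states and all sampling functions of the given widths.

In Section V we turn to exact projections, the setting of (1.3). For linear systems we prove that, as the bins shrink,

$$I_{\min}=\ln\frac{V_H}{V_S}+c_*+2(1-\gamma)(n-2)+o(1),\tag{1.5}$$

where $c_*$ is a universal constant and $2(1-\gamma)=0.845\ldots$. The best coefficient of $n$ that we know how to obtain from earlier results is $\ln(e/2)=0.306\ldots$. Section VI contains a discussion.

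No decoherence is assumed. We only ever sum (1.1) over its latest outcomes, which always gives the probability of the shorter history.

## II. Information Theory

We write $H$ for the information of a discrete variable. For a real variable $X$ with density $p$ we write $h(X)=h[p]=-\int p\ln p$, and we set $h(X)=-\infty$ if there is no density. The chain rule and the concavity of $H$ and $h$ are used freely [3].

Sharp slits produce distributions of infinite variance, so we avoid moment conditions. Call $X$ *regular* if its integer part has $H(\lfloor X\rfloor)<\infty$. Then $h(X)$ is well defined in $[-\infty,\infty)$. If $\alpha$ labels bins of width $\sigma$, Jensen's inequality in each bin gives

$$H(\alpha)\ge h(X)-\ln\sigma.\tag{2.1}$$

For independent regular $X$ and $Z$, the entropy power inequality [4] states that

$$e^{2h(X+Z)}\ge e^{2h(X)}+e^{2h(Z)}.\tag{2.2}$$

Finally, let $Z$ be regular with bounded density, let $X$ be any variable independent of it, and put $Y=X+Z$. The mutual information of $X$ and $Y$ is $h(Y)-h(Z)$, and taking integer parts cannot increase it. Since $\lfloor Y\rfloor-\lfloor X\rfloor-\lfloor Z\rfloor$ is $0$ or $1$, it follows that

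$$H(\lfloor X\rfloor)\le h(Y)-h(Z)+H(\lfloor Z\rfloor)+\ln2.\tag{2.3}$$

## III. Information-Theoretic Uncertainty Relations

### III(A). Samplings

Let $X_1,\dots,X_n$ be the sampled observables in the Heisenberg picture, with $n\ge2$. An exact projection is the spectral projection of $X_j$ onto one bin of a fixed grid of spacing $\sigma_j$.

An approximate projection is an operator $g_j(y_j-X_j)$ with a continuous outcome $y_j$. The sampling function $g_j$ is bounded and may be complex. We require $|g_j|^2$ to be the density of a regular variable $Z_j$, and define the width to be

$$\sigma_j=e^{h(Z_j)}.\tag{3.1}$$

For a slit this is its length. For a Gaussian of standard deviation $s_j$ it is $\sqrt{2\pi e}\,s_j$. With these operators, (1.1) is the joint density of outcomes $Y_1,\dots,Y_n$. Their information, in units of the widths, is

$$I=h(Y_1,\dots,Y_n)-\sum_j\ln\sigma_j.\tag{3.2}$$

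When the $g_j$ are slits, (3.2) is exactly the average of (1.2) over independent uniform shifts of the $n$ grids.

### III(B). Samplings of Two Ensembles

In Section IV the dynamics enters only through constants $v_j>0$ such that

$$h(X_j)+h(X_{j+1})\ge\ln v_j\tag{3.3}$$

in every state in which both distributions are regular.

Such constants follow from norm inequalities. Let $U$ be the unitary map from the $X_j$ representation to the $X_{j+1}$ representation. Suppose that $\|U\psi\|_{p'}\le N\|\psi\|_p$, where $1/p=(1+\theta)/2$, $1/p'=(1-\theta)/2$ and $0<\theta\le1$. Then (3.3) holds with

$$v_j=N^{-2/\theta}.\tag{3.4}$$

We recall the standard tensor-power proof. By concavity it suffices to take a pure state $\psi$. Let $a>h[|\psi|^2]$ and $b>h[|U\psi|^2]$. By the law of large numbers, $\psi^{\otimes k}$ and $(U\psi)^{\otimes k}$ concentrate on sets $A$ and $B$ of measure at most $e^{ka}$ and $e^{kb}$. Minkowski's inequality gives $\|U^{\otimes k}\|_{p\to p'}\le N^k$, so by Hölder's inequality

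$$1-o(1)\le\|1_B\,U^{\otimes k}\,1_A\|_{2\to2}\le\big(Ne^{\theta(a+b)/2}\big)^k .$$

Letting $k\to\infty$ proves (3.4). We shall use three cases.

*Bounded propagators.* Taking $\theta=1$ gives the relation of Refs. [5], with

$$v_j=|\Delta_j|^{-2}.\tag{3.5}$$

*Linear systems.* Here $[X_j,X_{j+1}]=i\hbar\tau_j$, and we assume $\tau_j\neq0$. For a free particle, $\tau_j=(t_{j+1}-t_j)/m$. The propagator is $\Delta_je^{iS_j/\hbar}$, with $S_j$ quadratic and $|\Delta_j|^{-2}=2\pi\hbar|\tau_j|$. Beckner's theorem [6] gives $N=|\Delta_j|^\theta(p^{1/p}/p'^{1/p'})^{1/2}$, so that

$$-\frac2\theta\ln N=\ln(\pi e\hbar|\tau_j|)+\frac1{2\theta}\int_0^\theta\ln(1-x^2)\,dx\ \ge\ \ln(\pi e\hbar|\tau_j|)-\frac{\theta^2}3.\tag{3.6}$$

The limit $\theta\to0$ yields the sharp relation of Refs. [6,7],

$$v_j=\pi e\hbar|\tau_j|=\tfrac e2|\Delta_j|^{-2}.\tag{3.7}$$

By the Stone–von Neumann theorem, (3.7) also holds for a particle coupled to a linear environment, with $\tau_j$ read from the commutator.

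*Anharmonic potentials.* Consider a particle in a real potential $V(x)=\int e^{ikx}d\nu(k)$, where $\nu$ has finite total variation $\|\nu\|$, as in Ref. [8]. Gaussian wells and sinusoidal lattices are examples. Put $t=t_{j+1}-t_j$ and $w=t\|\nu\|/\hbar$, and let $U_0$ be the free evolution.

In the interaction picture, $e^{ikx}$ becomes a translation times a phase factor, which is an isometry of every $L^p$. The Dyson series therefore gives

$$U=U_0(1+T),\qquad\|T\|_{p\to p}\le e^w-1\qquad(1\le p\le2).\tag{3.8}$$

Thus $N$ exceeds its free value by at most a factor $e^w$. For $w\le1/3$, choosing $\theta=(3w)^{1/3}$ in (3.4) and (3.6), we obtain

$$v_j=\frac{\pi e\hbar t}{m}\,e^{-(3w)^{2/3}}.\tag{3.9}$$

### III(C). Samplings of a Single Ensemble

For two approximate samplings of a linear system, Halliwell [1] used Lieb's theorem on the Wehrl entropy [9] to derive an inequality which in our notation reads

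$$I\ge\ln2r_1.\tag{3.10}$$

Lieb's proof rests on the sharp Hausdorff–Young and Young inequalities. Their entropic forms, (3.7) and (2.2), were combined by Heese and Freyberger [10] for simultaneous measurements of position and momentum. Relations for two successive measurements are given in Refs. [11].

For exact projections, one can apply the binned relation of Białynicki-Birula [12] after each outcome and add the results. For linear systems this gives

$$I\ge\ln\frac{V_H}{V_S}+(n-1)\ln\frac e2.\tag{3.11}$$

The prolate spheroidal bounds of Ref. [13] improve on this for wide bins, but not for narrow ones. We know of no earlier bound of this kind that is optimal for $n\ge3$.

## IV. General Histories – Approximate Projectors

A sampling that yields little information leaves the system poorly localized. A sampling that localizes it well makes the next outcome uncertain. We first make this trade-off exact, and then minimize along the history. The recursive use of (2.2) is familiar from classical control theory [14].

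### IV(A). A Relation Between Consecutive Samplings

By the chain rule,

$$I=\sum_{j=1}^nI_j,\qquad I_j=h(Y_j|Y_1,\dots,Y_{j-1})-\ln\sigma_j .$$

We shall show that whenever $I$ is finite,

$$\big(1-e^{-2I_j}\big)\big(e^{2I_{j+1}}-1\big)\ \ge\ r_j^2,\qquad j=1,\dots,n-1.\tag{4.1}$$

Fix the first $j-1$ outcomes. In the resulting state $X_j$ has some distribution, and $Y_j$ is distributed as $X_j+Z_j$ with $Z_j$ independent. The sampling operator is a function of $X_j$. Hence the distribution of $X_j$ just after the sampling is its classical conditional distribution given $Y_j$.

It follows that $I_j$ is an averaged mutual information, so $0\le I_j\le I$. By (2.3), $H(\lfloor X_j\rfloor)$ has a finite average before the sampling, and therefore also after it.

Let $a_j$ and $b_j$ be the averages over outcomes of $h(X_j)$ just before and just after sampling $j$. Then $b_j\le a_j<\infty$. The state after sampling $j$ is the state before sampling $j+1$, so averaging (3.3) gives

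$$b_j+a_{j+1}\ge\ln v_j.\tag{4.2}$$

In particular every $a_j$ is finite. The symmetry of mutual information then gives

$$a_j-b_j=I_j.\tag{4.3}$$

Next, apply (2.2) for each set of earlier outcomes. The function $a\mapsto\ln(e^{2a}+\sigma_j^2)$ is convex, so averaging yields $\sigma_j^2e^{2I_j}\ge e^{2a_j}+\sigma_j^2$. Together with (4.3), this says that

$$e^{2a_j}\le\sigma_j^2\big(e^{2I_j}-1\big),\qquad e^{2b_j}\le\sigma_j^2\big(1-e^{-2I_j}\big).\tag{4.4}$$

Inserting (4.4) into (4.2) proves (4.1). It also shows that every $I_j$ is positive.

The argument allows feedback. An outcome-dependent kick $e^{i\varphi(X_j)}$ after sampling $j$ leaves $b_j$ unchanged, so (4.1) still holds.

### IV(B). A Lower Bound on the Information

Let $F$ be the infimum of $\sum_jI_j$ over positive numbers obeying (4.1). To compute it, put $z_j=e^{-2I_j}$. Introduce multipliers $\mu_1,\dots,\mu_{n-1}\in[0,1]$, with $\mu_0=\mu_n=0$. Multiplying the logarithm of (4.1) by $\mu_j$ and summing, we find

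$$2\sum_jI_j\ge2\sum_{j=1}^{n-1}\mu_j\ln r_j-\sum_{j=1}^n\Big[(1-\mu_{j-1})\ln z_j+(\mu_{j-1}+\mu_j)\ln(1-z_j)\Big].\tag{4.5}$$

The square bracket is largest at

$$z_j=\frac{1-\mu_{j-1}}{1+\mu_j}.\tag{4.6}$$

Hence $F\ge\Phi(\mu)$, where, with $\eta(x)=x\ln x$,

$$2\Phi(\mu)=\sum_{j=1}^{n-1}\Big[2\mu_j\ln r_j+\eta(1+\mu_j)-\eta(1-\mu_j)\Big]-\sum_{j=1}^n\eta(\mu_{j-1}+\mu_j).\tag{4.7}$$

Now let $\mu$ maximize $\Phi$ on the cube. One has

$$2\,\frac{\partial\Phi}{\partial\mu_j}=\ln\frac{r_j^2(1-\mu_j^2)}{(\mu_{j-1}+\mu_j)(\mu_j+\mu_{j+1})},$$

which tends to $-\infty$ as $\mu_j\to1$. So every $\mu_j<1$, and

$$(\mu_{j-1}+\mu_j)(\mu_j+\mu_{j+1})\ge r_j^2(1-\mu_j^2),\quad\text{with equality if }\mu_j>0.\tag{4.8}$$

For any solution of (4.8) in $[0,1)^{n-1}$, the numbers (4.6) lie in $(0,1)$. Substitution shows that (4.8) is precisely the condition (4.1) for them. The equality clause makes (4.5) an equality, so they attain the infimum. Summing $-\frac12\ln z_j$, we arrive at

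$$I\ \ge\ F(r_1,\dots,r_{n-1})=\max_\mu\Phi(\mu)=\sum_{j=1}^{n-1}{\rm artanh}\,\mu_j,\tag{4.9}$$

where in the last expression $\mu$ solves (4.8).

Eq. (4.9) is our first main result. It holds for all states, all sampling functions of Section III(A), and all observables obeying (3.3).

For $n=2$ it gives $I\ge{\rm arsinh}\,r_1$, which is strictly stronger than (3.10). For $n=3$ and equal $r_j$ it gives $I\ge2\,{\rm arsinh}(r/\sqrt2)$.

For general $n$, simple bounds follow from particular choices of $\mu$. Taking every $\mu_j=1$ gives $F\ge\ln(2\prod_j r_j)$. Alternatively, take $\mu_j=r_j/\sqrt{4+r_j^2}$. Using $\eta(x+y)\le\frac12\eta(2x)+\frac12\eta(2y)$ in the interior terms of (4.7), and $\eta(x)=\frac12\eta(2x)-x\ln2$ in the two end terms, we get

$$F\ge\sum_{j=1}^{n-1}{\rm arsinh}\,\frac{r_j}2+\frac{\mu_1+\mu_{n-1}}2\ln2.\tag{4.10}$$

This proves (1.4). If all $r_j=r$, the constant sequence $I_j={\rm arsinh}(r/2)$ satisfies (4.1), and so

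$$(n-1)\,{\rm arsinh}\frac r2<F\le n\,{\rm arsinh}\frac r2.\tag{4.11}$$

Even for very wide samplings, then, the information grows by at least about $r/2$ per step.

### IV(C). Conditions for Equality

Consider any linear system with one degree of freedom, with $v_j$ given by (3.7), and fix the widths. We show that *every* positive sequence obeying (4.1) is realized. Take

$$g_j(y)\propto\exp\Big(-\tfrac14(s_j^{-2}+i\chi_j)y^2\Big),\qquad s_j=\sigma_j/\sqrt{2\pi e},\tag{4.12}$$

with real $\chi_j$ to be chosen, and put $A_j=s_j^2(e^{2I_j}-1)$. Since $r_j=\hbar|\tau_j|/2s_js_{j+1}$, the condition (4.1) becomes

$$A_{j+1}\ge\tfrac14\hbar^2\tau_j^2\,\big(A_j^{-1}+s_j^{-2}\big).\tag{4.13}$$

Choose the phases of the $X_j$ representation so that $X_{j+1}=-i\hbar\tau_j\,d/dx$. Suppose that the state before sampling $j$ is $\exp(-\zeta_jx^2/4+\text{linear terms})$, where $\zeta_j$ is independent of earlier outcomes and ${\rm Re}\,\zeta_j=1/A_j$. For $j=1$ this is a choice of initial state.

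The sampling then has information $\frac12\ln(1+A_j/s_j^2)=I_j$. Whatever its outcome, it replaces $\zeta_j$ by $\zeta'=\zeta_j+s_j^{-2}+i\chi_j$. The new state is Gaussian, and in it $X_{j+1}$ has variance

$$\frac{\hbar^2\tau_j^2\,|\zeta'|^2}{4\,{\rm Re}\,\zeta'} .$$

As $\chi_j$ varies, this takes every value not less than the right-hand side of (4.13). We may therefore make it equal to $A_{j+1}$, which completes the induction.

Thus (4.1) describes exactly the possible finite sequences $I_1,\dots,I_n$, and the bound (4.9) is attained.

Equality can also occur with real Gaussian sampling functions, as used in Ref. [1]. Let all $r_j=r$. Then (4.8) implies $\mu_j<r$ for every $j$, whereas $\mu_j=0$ would require $\mu_{j-1}\mu_{j+1}\ge r^2$. So all $\mu_j>0$, and (4.13) is an equality at the minimum. For an oscillator sampled every quarter period, a real $\zeta'$ gives a real $\zeta_{j+1}$. The minimum is then attained with all $\chi_j=0$.

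### IV(D). Monitoring a Free Mass

Let a free mass be sampled at intervals $t$ with one fixed sampling function, with feedback kicks allowed. Let $\epsilon_j^2$ be the mean square error of any prediction of $Y_j$ from the earlier outcomes.

Gaussians maximize $h$ at fixed variance, so $\epsilon_j^2\ge s^2e^{2I_j}$, where $s=\sigma/\sqrt{2\pi e}$. Put $\beta={\rm arsinh}(r/2)$, so that $s^2=\hbar t/(4m\sinh\beta)$. Then (4.11) gives

$$\liminf_{n\to\infty}\Big(\prod_{j=1}^n\epsilon_j^2\Big)^{1/n}\ge\frac{\hbar t}{4m}\,\frac{e^{2\beta}}{\sinh\beta}\ge\frac{3\sqrt3}4\,\frac{\hbar t}m,\tag{4.14}$$

the last minimum occurring at $\tanh\beta=\frac12$. The construction above attains it with every $I_j=\beta$. If we choose $\zeta_1=\zeta_2$, the same $\chi_j$ serves at every step. The states it prepares are Yuen's contractive states [15].

Caves' standard quantum limit for a single pair of such measurements is $\hbar t/m$ [16]. Eq. (4.14) shows that this accuracy cannot be sustained, and gives the sharp constant. Measurements that are not functions of position, such as Ozawa's [17], are outside its scope.

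## V. General Histories – Exact Projectors

On a fixed grid the initial state can be adapted to the bins, and a different argument is needed. The idea is that after the first projection the wave function is band-limited. The next narrow bin therefore cuts out an almost flat piece, whatever the initial state was.

We take a linear system with one degree of freedom, and define the dimensionless numbers

$$u_j=\sigma_j\sigma_{j+1}|\Delta_j|^2,\qquad\kappa_j=\frac{\sigma_j^2}{2\hbar}\,\frac{\partial^2(S_{j-1}+S_j)}{\partial x_j^2},\qquad\delta_j^2=u_{j-1}^2+\frac{\kappa_j^2}{32},\tag{5.1}$$

the last two for $2\le j\le n-1$. Note that $\ln(V_H/V_S)=-\sum_j\ln u_j$. For a free particle with equal widths and time steps, $u=m\sigma^2/2\pi\hbar t$ and $\kappa=2\pi u$.

Since $I$ is concave in $\rho$, it suffices to consider pure states. Unmarked norms are $L^2$ norms.

### V(A). Reduction to a Single Slit

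Rescale, shift and if necessary reflect each coordinate, so that the bins are $k+J$, with $k$ an integer and $J=[-\frac12,\frac12]$. Write $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$.

The evolution from $t_j$ to $t_{j+1}$ consists of a quadratic phase, the map $f\mapsto\sqrt{u_j}\hat f(u_jx)$, and a second quadratic phase. The two phases that meet at $t_j$ combine to $e^{i\kappa_jx^2}$ times a linear phase. Linear phases only translate the next position distribution, and none of our estimates depends on that translation.

Fix $\alpha_1,\dots,\alpha_j$. Take the normalized wave function just after projection $j$, with the outgoing phase included. Shifted to $J$, and with a linear phase removed, it is a unit vector $f$ supported in $J$. Up to the phases just described, the wave function arriving at $t_{j+1}$ is

$$G(x)=\sqrt{u_j}\,\hat f(u_jx-\xi_0)\tag{5.2}$$

for some $\xi_0$. Its Fourier transform is supported in $[-u_j/2,u_j/2]$, so

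$$\|G'\|\le\pi u_j,\qquad\|G''\|\le\pi^2u_j^2.\tag{5.3}$$

Let $G_k(x)=G(k+x)$ for $x\in J$. The next outcome has probabilities $p_k=\|G_k\|^2$. Put $\mathcal E(f)=h[|\hat f|^2]$, which is well defined because $|\hat f|\le1$. Then

$$\mathcal E(f)\ \le\ -\sum_kp_k\ln p_k+\ln u_j\ \le\ \mathcal E(f)+2u_j^2.\tag{5.4}$$

The first inequality is (2.1). For the second, the excess over $\mathcal E(f)$ equals $\sum_k\int_J|G_k|^2\ln(|G_k|^2/p_k)$. The logarithmic Sobolev inequality on the unit interval [18] bounds each term by $(2/\pi^2)\|G_k'\|^2$, and (5.3) bounds the sum.

At the first step $f$ is arbitrary, so we define

$$c_*=\inf\big\{\mathcal E(f):\ \|f\|=1,\ {\rm supp}\,f\subset J\big\}.\tag{5.5}$$

Eq. (3.7) gives $h[|f|^2]+\mathcal E(f)\ge\ln(e/2)$, and $h[|f|^2]\le0$. On the other hand, for $f=\sqrt2\cos\pi x$ the density $|\hat f|^2$ has variance $\frac14$. Hence

$$\ln\frac e2\le c_*\le\frac12\ln\frac{\pi e}2<0.73.\tag{5.6}$$

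### V(B). Expansion About the Flat State

The flat state $f=1$ has transform $D(\xi)=\sin\pi\xi/\pi\xi$. Its information is the known single-slit value [19],

$$c_0=\mathcal E(1)=2(1-\gamma).\tag{5.7}$$

To expand about it, let $L(z)=-|z|^2\ln|z|^2$ for complex $z$. The Hessian of $L$ has eigenvalues $-2\ln|z|^2-6$ and $-2\ln|z|^2-2$. For $|z|,|z+b|\le1$, Taylor's formula with integral remainder gives

$$-3|b|^2\le L(z+b)-L(z)-\nabla L(z)\cdot b\le L(b)+6|b|^2.\tag{5.8}$$

For the upper bound, let $\lambda_0\in[0,1]$ minimize $|z+\lambda b|$. We have used $|z+\lambda b|\ge|b|\,|\lambda-\lambda_0|$ on $[0,1]$, and $-\int_0^1\ln|\lambda-\lambda_0|\,d\lambda\le1+\ln2$.

At $z=D(\xi)$ the gradient is the real even function $W=-2D(1+\ln D^2)$. We need a bound on its norm. One has $D^2\ln^2D^2\le4e^{-2}$ everywhere, and $D^2\ln^2D^2\le4(\pi\xi)^{-2}\ln^2|\pi\xi|$ for $|\pi\xi|\ge e$. Integrating gives $\int D^2\ln^2D^2\le48/\pi e$, and therefore

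$$\|W\|^2\le4\Big(1-2c_0+\frac{48}{\pi e}\Big)<\Big(\frac92\Big)^2.\tag{5.9}$$

Now let $f=1+\phi$ be a unit vector on $J$. Integrating (5.8) and using Parseval's formula, we obtain

$$-3\|\phi\|^2\le\mathcal E(f)-c_0-\int_J\hat W\,{\rm Re}\,\phi\le\int L(\hat\phi)+6\|\phi\|^2,\tag{5.10}$$

where $\hat W$ is also real and even.

### V(C). A Lower Bound on the Information

Fix $\alpha_1,\dots,\alpha_{j-1}$, with $2\le j\le n-1$. Let $G$ be the wave function (5.2) arriving at $t_j$, and abbreviate $u=u_{j-1}$, $\kappa=\kappa_j$, $\delta=\delta_j$. The outcome $\alpha_j=k$ produces the new unit vector

$$f_k=e^{i\kappa x^2}G_k/\sqrt{p_k}=1+\phi_k .$$

Choose the constant phase of each $G_k$ so that its mean $\bar G_k$ over $J$ is non-negative. Write $G_k=\bar G_k+G_k^-+G_k^+$, with $G_k^-$ odd, and $G_k^+$ even with mean zero. Put $d_k^2=\|G_k-\bar G_k\|^2=p_k-\bar G_k^2$.

Poincaré's inequality states that $\|\psi\|\le\|\psi'\|/\pi$ for functions of mean zero on $J$. It applies once to $G_k-\bar G_k$. It applies twice to $G_k^+$, whose derivative is odd. With (5.3), it gives

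$$\sum_kd_k^2\le u^2,\qquad\sum_k\|G_k^+\|^2\le u^4.\tag{5.11}$$

We also have the identities

$$\sqrt{p_k}\,\phi_k=e^{i\kappa x^2}\big(G_k-\sqrt{p_k}\big)+\sqrt{p_k}\,\big(e^{i\kappa x^2}-1\big),\tag{5.12}$$

$$\tfrac12\|G_k-\sqrt{p_k}\|^2=\sqrt{p_k}\,\big(\sqrt{p_k}-\bar G_k\big)\le d_k^2 .$$

Since $|e^{i\kappa x^2}-1|\le|\kappa|/4$ on $J$, it follows that

$$\sum_kp_k\|\phi_k\|^2\le4\sum_kd_k^2+\frac{\kappa^2}8\le4\delta^2.\tag{5.13}$$

The linear term in (5.10) is also of second order. The odd part $G_k^-$ drops out because $\hat W$ is even, and $|\cos\kappa x^2-1|\le\kappa^2/32$ on $J$. Thus (5.9), (5.11), (5.12) and the Schwarz inequality give

$$\sum_kp_k\Big|\int_J\hat W\,{\rm Re}\,\phi_k\Big|\le\|W\|\sum_k\Big(\sqrt{p_k}\,\|G_k^+\|+d_k^2+p_k\frac{\kappa^2}{32}\Big)\le9\delta^2.\tag{5.14}$$

Inserting (5.13) and (5.14) into (5.10), we find $\sum_kp_k\mathcal E(f_k)\ge c_0-21\delta^2$. By (5.4),

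$$H(\alpha_{j+1}|\alpha_1,\dots,\alpha_j)\ge-\ln u_j+c_0-21\delta_j^2 .$$

At the first step, $H(\alpha_1)\ge0$ and $H(\alpha_2|\alpha_1)\ge-\ln u_1+c_*$. The chain rule therefore yields

$$I\ \ge\ \ln\frac{V_H}{V_S}+c_*+2(1-\gamma)(n-2)-21\sum_{j=2}^{n-1}\delta_j^2.\tag{5.15}$$

This holds for all initial states, all widths and all placements of the grids.

### V(D). Optimality

We now use the upper half of (5.10). By (5.3), and since $|2\kappa x|\le|\kappa|$ on $J$,

$$\sum_kp_k\|\phi_k'\|^2\le2(\pi^2u^2+\kappa^2)\le64\delta^2.$$

For a function $\phi$ on $J$ one has $|\hat\phi|\le\|\phi\|$. Integration by parts, with $\sup|\phi|\le\|\phi\|+\|\phi'\|$, also gives $2\pi|\xi\hat\phi(\xi)|\le2\|\phi\|+3\|\phi'\|$. Hence

$$\Lambda(\xi)\equiv\sum_kp_k|\hat\phi_k(\xi)|^2\le\frac{C\delta^2}{1+\xi^2},$$

with $C$ an absolute constant. The function $-x\ln x$ is concave, and increasing for $x\le1/e$. For small $\delta$, therefore,

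$$\sum_kp_k\int L(\hat\phi_k)\le-\int\Lambda\ln\Lambda=O\big(\delta^2\ln(1/\delta)\big).$$

Let $\varepsilon$ be the largest of the $u_j$ and $|\kappa_j|$. Combining this estimate with (5.4), (5.10), (5.13) and (5.14), we find that for *every* pure initial state and every $j\ge2$,

$$H(\alpha_{j+1}|\alpha_1,\dots,\alpha_j)=-\ln u_j+2(1-\gamma)+O\big(\varepsilon^2\ln(1/\varepsilon)\big).\tag{5.16}$$

Finally, choose the initial state to lie in a single bin at $t_1$, with $\mathcal E(f)$ arbitrarily close to $c_*$. Then $H(\alpha_1)=0$, and (5.4) controls the second outcome. Together with (5.15), this shows that the infimum over initial states is

$$I_{\min}=\ln\frac{V_H}{V_S}+c_*+2(1-\gamma)(n-2)+O\big(n\,\varepsilon^2\ln(1/\varepsilon)\big)\tag{5.17}$$

as $\varepsilon\to0$, with an absolute constant in the error term. Eq. (5.17) is our second main result.

By (5.6) and (5.7), $c_*<c_0$. So for $n\ge3$ and narrow bins, $I_{\min}$ is strictly larger than the sum of the optimal two-time bounds. The first diffraction pattern can be sharpened by the choice of initial state, but the later ones cannot.

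### V(E). Anharmonic Potentials

Let $V$ be as in Section III(B), and let $w\le1/3$ be the largest value of $t\|\nu\|/\hbar$ over the time steps. Put $\varrho=e^w-1$. Define $V_H$, $u_j$, $\kappa_j$ and $\delta_j$ from the free propagator.

By (3.8) with $p=2$ and $p=1$, the function $\hat f$ in (5.2) is replaced by a unit vector $\Psi$ with

$$\|\Psi-\hat f\|\le\varrho,\qquad|\Psi|\le e^w.$$

The quantity $(\sum_kd_k^2)^{1/2}$ is the distance from $G$ to the functions that are constant on each bin, so it is now at most $u+\varrho$. The first inequality in (5.13) then gives $\sum_kp_k\|\phi_k\|^2\le4(\delta+\varrho)^2$. The functions $\Psi_k$ arriving at the next time therefore satisfy

$$\Big(\sum_kp_k\|\Psi_k-D\|^2\Big)^{1/2}\le\beta_j\equiv2\delta_j+3\varrho .$$

On the disc $|z|\le e^w$, the lower bound in (5.8) holds with $3$ replaced by $3+2w<4$. Thus

$$\sum_kp_k\,h[|\Psi_k|^2]\ge c_0-\tfrac92\beta_j-4\beta_j^2.$$

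For the first step we use (2.1), (3.3) and (3.9), noting that $h(X_1)\le\ln\sigma_1$ after the first projection. The result is

$$I\ge\ln\frac{V_H}{V_S}+\ln\frac e2-(3w)^{2/3}+\sum_{j=2}^{n-1}\Big[2(1-\gamma)-\tfrac92\beta_j-4\beta_j^2\Big].\tag{5.18}$$

The gain of $2(1-\gamma)$ per sampling therefore persists for these potentials in the regime of short times and narrow bins.

## VI. Discussion

We asked for the least information that the probabilities of an $n$-time history can carry. For linear systems, the answer is (4.9) for approximate projections of given widths, and (5.17) for narrow exact projections.

The two answers show what the estimate (1.3) leaves out. In the narrow limit, each intermediate sampling multiplies the effective volume $V_H$ by a further constant factor. This factor is $e/2\approx1.36$ for the best approximate projections, and $e^{2(1-\gamma)}\approx2.33$ for exact ones.

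The derivation of (4.9) carries over to $d$ dimensions, with each $X_j$ a set of $d$ commuting observables. Eq. (2.2) then holds with $h/d$ in place of $h$. The result is $I\ge d\,F(r_1^{1/d},\dots,r_{n-1}^{1/d})$, where the $\sigma_j$ are now volumes.

Three questions remain open. We have characterized the boundary constant $c_*$ by (5.5) and bounded it in (5.6), but we have not evaluated it. For fixed grids we have found the minimum only when the bins are narrow. Finally, (4.9) is optimal over sampling functions of given widths, and a prescribed sampling function may obey a stronger bound.
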